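\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathscr U}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1. #2.}\ }

\begin{document}
\title[A short proof for free-boundary ideal MHD]{A short proof of Hadamard well-posedness and nonuniform dependence for the incompressible free-boundary ideal MHD equations}
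\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao and Yang showed that, under the Taylor sign condition, the three-dimensional incompressible free-boundary ideal MHD equations are Hadamard well-posed in the standard spaces $H^s$, $5/2<s<4$, on domains diffeomorphic to a ball, and that the solution map is nowhere locally uniformly continuous. We give a short proof of both statements. It covers all $s>5/2$ and all bounded connected domains. The pressure is used twice as a defining function of the free surface. It gives a relative energy in which the pressure work cancels exactly, and it gives the tangential vector fields of the high order energy. One resolvent identity produces smooth data with a tangent magnetic field, and the resulting solutions are summed in a fixed Hilbert space.
\end{abstract}
\maketitle

\section{Introduction}

An incompressible, perfectly conducting fluid occupying a bounded region $\Om_t\subset\R^3$ with free surface $\Ga_t$ obeys
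\begin{equation}\label{eq:MHD}
\begin{cases}
D_tu+\nabla p=B\cdot\nabla B,\qquad D_tB=B\cdot\nabla u&\text{in }\Om_t,\\
\diver u=\diver B=0&\text{in }\Om_t,\\
V_{\Ga_t}=u\cdot N,\qquad B\cdot N=0,\qquad p=0&\text{on }\Ga_t.
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $B$, the total pressure $p$ and the domain. We write $D_t=\partial_t+u\cdot\nabla$, $N$ for the outer unit normal, and $V_{\Ga_t}$ for the normal speed of the surface. The data satisfy the Taylor sign condition
\[
a:=-\partial_Np>0\quad\text{on }\Ga_0 .
\]

\subsection{Previous work}

\subsubsection{The Euler equations}
When $B=0$, a priori estimates are due to Christodoulou and Lindblad \cite{CL}, and existence to Lindblad \cite{Lind} and Coutand and Shkoller \cite{CS}. Ifrim, Pineau, Tataru and Taylor \cite{IPTT-E} obtained the full Hadamard theory for $s>5/2$. Without a free surface, nonuniform dependence was proved by Himonas and Misio\l ek \cite{HM} and by \.Inci \cite{Inci}. Bourgain and Li \cite{BL} derived it from Galilean boosts.

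\subsubsection{The MHD equations}
Hao and Luo \cite{HL} and Hao \cite{Hao} adapted the energy of \cite{CL} to magnetic fluids. Gu and Wang \cite{GW} constructed $H^4$ solutions on a slab. Ifrim, Pineau, Tataru and Taylor \cite{IPTT} proved well-posedness for all $s>5/2$ in a smaller phase space, in which $B\cdot\nabla u$ and $B\cdot\nabla B$ belong to $H^{s-1/2}$. Hao and Yang \cite{HY} removed this extra condition for $5/2<s<4$ on domains diffeomorphic to a ball, and they proved nonuniform dependence.

\subsection{Main results}
The following theorem contains the main theorem of \cite{HY}. Its precise form is given in Theorems~\ref{thm:main} and~\ref{thm:nonuniform}.

\begin{theorem}
Let $s>5/2$, and consider \eqref{eq:MHD} on a bounded connected domain, near $H^s$ data satisfying the Taylor sign condition.
\begin{enumerate}[label=(\roman*)]
\item The problem is locally Hadamard well-posed in the Eulerian $H^s$ topology.
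\item At each small positive time, the solution map fails to be uniformly continuous on every nonempty open subset of a neighborhood of the data.
\end{enumerate}
\end{theorem}

\subsubsection{Proof strategy}
We keep the plan of \cite{HY}. The data are smoothed at scale $2^{-j}$, and the corresponding smooth solutions are compared in $L^2$ and bounded in $H^m$ for an integer $m>s$. Their increments are then summed in $H^s$. This is the Bona--Smith method \cite{BS} in its frequency envelope form \cite{ABITZ}.

Besides textbook facts on Sobolev spaces and elliptic equations, we import two results from \cite{IPTT}: an estimate for the Dirichlet Laplacian, and existence and continuation for $C^\infty$ data. Both are stated in Section~\ref{sec:cited}, and both are also inputs of \cite{HY}. We use no result of \cite{HY}. Unlike \cite{HY}, we do not need the stability theorem, the uniqueness theorem, the regularization operators or the Dirichlet-to-Neumann estimates of \cite{IPTT}.

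\subsubsection{Main contributions}
Four steps are done differently.
\begin{enumerate}[label=(\roman*)]
\item \emph{Smoothing.} We smooth the graph of the surface by a resolvent $P^{-1}$. Applying $P$ to the resulting normal flux of the magnetic field gives the identity \eqref{eq:key}, which yields the low and the high estimate at once. This replaces the paraproduct and oscillatory integral analysis of \cite[Section~3.1]{HY}.
\item \emph{Stability.} We measure the distance between two surfaces by integrating each pressure over the part of its domain that the other domain misses. The pressure work then cancels identically. The closest functional is that of \cite{IPTT-E,IPTT}, which uses a surface integral of the squared pressure difference. Weighted volumes of symmetric differences occur in relative entropy arguments such as \cite{FH}.
\item \emph{Energy.} The fields $e_i\times\nabla p$ are tangent to the surface and have all the regularity we need. They replace the harmonic extension of the normal in \cite[Section~4.1]{HY}. That $p$ is a nondegenerate defining function is stressed in \cite{IPTT-E,IPTT}.
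\item \emph{Summation.} A Hanzawa map places all states in one Hilbert scale. The Piola regularizers and the telescoping on moving domains of \cite[Section~4.3]{HY} are then unnecessary, and continuous dependence does not require continuity of the smoothing.
\end{enumerate}
The form of the energy goes back to \cite{CL,HL,Hao}. The boundary chain rule of Lemma~\ref{lem:chain}, the Neumann correction of the magnetic field, and the construction in Section~\ref{sec:nonuniform} follow \cite{HY}. We prove all of them below.

\subsubsection{Notation}
We use the Els\"asser variables $W^\pm=u\pm B$ and put $D^\pm=\partial_t+W^\pm\cdot\nabla$. The evolution equations become
\begin{equation}\label{eq:Els}
D^\mp W^\pm=-\nabla p .
\end{equation}
We write $W=(W^+,W^-)$, $Q=D_tp$ and $(\nabla v)_{ij}=\partial_jv_i$. Throughout, we fix
\[
s>5/2,\qquad 5/2<\sigma<\min\{s,3\},\qquad\text{an even integer }m>s .
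\]
For $s<4$ one may take $m=4$.

\subsubsection{Paper structure}
Section~\ref{sec:states} sets up the state space and estimates the pressure. Section~\ref{sec:approx} treats smoothing and stability. Section~\ref{sec:energy} proves the energy estimate and part~(i). Section~\ref{sec:nonuniform} proves part~(ii).

\section{States, main theorems, and pressure estimates}\label{sec:states}

\subsection{The collar and the states}
Let $\Om_*$ be a smooth bounded connected domain with boundary $\Ga_*$, and let $X_*$ be a smooth field along $\Ga_*$ pointing strictly outward. The map $(y,r)\mapsto y+rX_*(y)$ gives coordinates on a collar $|r|\le2r_*$. For a function $\eta$ on $\Ga_*$, put $G_\eta(y)=y+\eta(y)X_*(y)$. Let $\Om_\eta$ be the domain bounded by $\Ga_\eta=G_\eta(\Ga_*)$. As in \cite{HY,IPTT}, we work in a \emph{chart} $\|\eta\|_{C^{1,\epsilon_0}}<\delta_*$, with $0<\epsilon_0<1/8$ and $\delta_*$ small.

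Fix $\chi\in C_c^\infty(-r_*,r_*)$ equal to $1$ near $0$. The map
\[
\Xi_\eta(y,r)=(y,r+\chi(r)\eta(y)),
\]
extended by the identity, is a diffeomorphism of $\R^3$ taking $\Om_*$ to $\Om_\eta$.

For $\rho>5/2$, a \emph{state} in $\X^\rho$ is a triple $U=(u,B,\Ga_\eta)$ such that $\eta\in H^\rho$ lies in the chart, $u,B\in H^\rho(\Om_\eta)$ are divergence-free, and $B\cdot N=0$. Its pressure is the solution of
\begin{equation}\label{eq:p}
\Delta p=-\operatorname{tr}(\nabla W^+\nabla W^-)\ \text{ in }\Om_\eta,\qquad p=0\ \text{ on }\Ga_\eta .
\end{equation}
The state is \emph{admissible} if $a>0$ on $\Ga_\eta$. We identify $U$ with
\[
(u\circ\Xi_\eta,\,B\circ\Xi_\eta,\,\eta)\in\HH^\rho:=H^\rho(\Om_*)^6\times H^\rho(\Ga_*),
\]
and write $\|\cdot\|_\rho$ for the norm of $\HH^\rho$, $\rho\ge0$. Differences of states are taken in this linear space.

We use the following standard facts.
\begin{enumerate}[label=(S\arabic*)]
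\item The domains of the chart and their pairwise intersections are uniformly Lipschitz. Hence extension, embedding, interpolation and Poincar\'e inequalities hold uniformly, as do the trace maps $W^{1,1}\to L^1$ and $H^1\to H^{1/2}\subset L^4$. The same is true of Moser's inequality: if $\sum|\alpha_i|\le n$, then
\begin{equation}\label{eq:Moser}
\Bigl\|\prod_i\partial^{\alpha_i}f_i\Bigr\|_{L^q}\le C\sum_i\|f_i\|_{W^{n,q}}\prod_{l\ne i}\|f_l\|_{L^\infty}.
\end{equation}
The algebra $H^{\sigma-1}(\Om)$ acts by multiplication on $H^{\sigma-2}(\Om)$, and $H^{\sigma-1}(\Ga_*)$ acts on $H^{-1/2}(\Ga_*)$.
\item For $\rho>5/2$, the $H^\rho$ diffeomorphisms of $\R^3$, or of $\Ga_*$, form a topological group acting continuously on $H^\rho$ \cite{IKT}. In particular $f\circ\Xi_\eta^{\pm1}\in H^\rho$ depends continuously on $(f,\eta)\in H^\rho\times H^\rho$. It is bounded by $C\|f\|_{H^\rho}$ when $\eta$ is bounded in $H^\rho$. The chain rule and the Gagliardo--Nirenberg inequalities give
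\begin{equation}\label{eq:comp}
\|f\circ\Xi_\eta^{\pm1}\|_{H^m}\le C(\|f\|_{H^m}+\|\eta\|_{H^m}\|f\|_{C^1}).
\end{equation}
\end{enumerate}
Thus, on bounded subsets of $\X^\sigma$, we have $1+\|U\|_m\simeq1+\|W\|_{H^m(\Om)}+\|\eta\|_{H^m}$.

For $M\ge1$ and $\rho\le m$, put $M_\rho=M^{(\rho-\sigma)_+/(m-\sigma)}$. A function bounded by $C$ in $H^{\sigma+l}$ and by $CM$ in $H^{m+l}$ is bounded by $CM_\rho$ in $H^{\rho+l}$. There is $\theta<1$ such that
\begin{equation}\label{eq:exp}
M_{k+1}M_{m-k+3/2}\le M,\qquad M_{k+1/2}M_{m-k+3/2}\le M^\theta\qquad(2\le k\le m-1).
\end{equation}
Indeed, for $k=m-1$ the second factor equals $1$. For $k\le m-2$ the first product is $M$ to the power $(m+5/2-2\sigma)/(m-\sigma)<1$.

\subsection{Convergence and the Eulerian metric}
Let $E_\Om:H^s(\Om)\to H^s(\R^3)$ be linear extension operators that are uniformly bounded on bounded sets of graphs. We require that $E_{\Om_n}(F|_{\Om_n})\to E_\Om(F|_\Om)$ for each $F\in H^s(\R^3)$ when the graphs converge in $H^s$. The family used in \cite{HY} has these properties. So does a fixed extension from $\Om_*$ conjugated by $\Xi_\eta$. The Eulerian metric is
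\[
d(U,U')=\|\eta-\eta'\|_{H^s}+\|E_\Om u-E_{\Om'}u'\|_{H^s}+\|E_\Om B-E_{\Om'}B'\|_{H^s}.
\]
We first make the extensions solenoidal, using the conic kernels of \cite{OT,MT}.

\begin{lemma}\label{lem:ext}
There are $\ell_0>0$ and a bounded operator $\mathcal R:H^{s-1}(\R^3)\to H^s(\R^3)^3$ with the following property. If $\Om$ is in the chart and $v\in H^s(\Om)$ is divergence-free, then $\tilde v=E_\Om v-\mathcal R\diver E_\Om v$ equals $v$ in $\Om$ and is divergence-free within distance $\ell_0$ of $\Om$.
\end{lemma}

\begin{proof}
The functions $r-\eta(y)$ are uniformly Lipschitz and have derivative $1$ along $X_*$. So we can cover $\{|r|\le r_*\}$ by finitely many balls $O_i$ and find open cones $K_i$ and $c,\ell>0$, all independent of $\eta$, such that
\[
\operatorname{dist}(x+z,\Om)\ge c|z|\qquad\text{for }x\in O_i\setminus\Om,\ z\in K_i,\ |z|\le\ell .
\]
Choose $\chi_i\in C_c^\infty(O_i)$ with sum $1$ on $\{|r|\le r_*\}$. Choose $\omega_i\in C^\infty(S^2)$ supported in $K_i$ with integral $1$, and a radial cutoff $\vartheta$ supported in $|z|\le\ell$ and equal to $1$ for $|z|\le\ell/2$. Put
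\[
k_i(z)=\vartheta(z)\,\omega_i(z/|z|)\,z/|z|^3,\qquad \mathcal Rg=\sum_ik_i*(\chi_ig).
\]
Then $|\hat k_i(\xi)|\le C\langle\xi\rangle^{-1}$, so $\mathcal R$ is bounded. Also $\diver k_i$ is the Dirac mass plus a smooth function supported in $K_i\cap\{\ell/2\le|z|\le\ell\}$. Hence, if $g=0$ in $\Om$, then $\mathcal Rg=0$ in $\Om$, and $\diver\mathcal Rg=\sum\chi_ig$ within distance $c\ell/2$ of $\Om$. Finally, $\sum\chi_ig=g$ on $\Om\cup\{|r|\le r_*\}$.
\end{proof}

The topology of \cite{HY} is defined by condition (c) below. It also asks for a common Taylor lower bound, which is automatic for admissible states by Lemma~\ref{lem:pressure}(i).

\begin{lemma}\label{lem:top}
For $U_n,U\in\X^s$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\|U_n-U\|_s\to0$;
\item $d(U_n,U)\to0$;
\item $\eta_n\to\eta$ in $H^s$, and for every $\epsilon>0$ there is a pair $F$ of smooth divergence-free fields near $\overline\Om$ with $\|(u,B)-F\|_{H^s(\Om)}<\epsilon$ and $\limsup\|(u_n,B_n)-F\|_{H^s(\Om_n)}<\epsilon$.
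\end{enumerate}
\end{lemma}

\begin{proof}
Each condition includes $\eta_n\to\eta$ in $H^s$. Put $v=(u,B)$ and $v_n=(u_n,B_n)$. For $F\in H^s(\R^3)$, (S2) gives
\begin{equation}\label{eq:top}
\limsup\|v_n-F\|_{H^s(\Om_n)}\simeq\limsup\|v_n\circ\Xi_{\eta_n}-F\circ\Xi_\eta\|_{H^s(\Om_*)}.
\end{equation}
Take $F=E_\Om v$. Then (a) says that $\|v_n-F\|_{H^s(\Om_n)}\to0$. This is equivalent to (b), because
\[
E_{\Om_n}v_n-E_\Om v=E_{\Om_n}(v_n-F)+(E_{\Om_n}F-E_\Om F).
\]
Applying \eqref{eq:top} to the fields in (c), after a cutoff, shows that (c) implies (a). Applying it to mollifications of $\tilde v$ shows the converse.
\end{proof}

Uniform convergence to a continuous curve on a compact interval depends only on the topology of the target. So $d$ and $\|\cdot\|_s$ also define the same convergence in $C([-T,T];\X^s)$.

\subsection{The main theorems}
A \emph{solution} on an interval $I$ is a curve in $C(I;\X^s)$ which, with the pressure \eqref{eq:p}, satisfies \eqref{eq:Els} in distributions and satisfies the kinematic condition
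\begin{equation}\label{eq:kin}
\partial_t\eta=\bigl(u\cdot\nabla(r-\eta)\bigr)\circ G_\eta .
\end{equation}

\begin{theorem}\label{thm:main}
Let $s>5/2$ and let $U^\circ\in\X^s$ be admissible. There are $T>0$ and an open neighborhood $\U\subset\X^s$ of $U^\circ$ such that each $U_0\in\U$ is the initial value of a solution $\Phi(t)U_0$ on $[-T,T]$. This solution is unique on every subinterval containing $0$. The solutions stay in a smaller chart, have a common positive lower bound for $a$, and are uniformly bounded in $\X^s$. In particular, their graphs are uniformly $C^{1,\alpha}$ for every $\alpha<\min\{1,s-2\}$. The map $\Phi:\U\to C([-T,T];\X^s)$ is continuous.
\end{theorem}

\begin{theorem}\label{thm:nonuniform}
There are a bounded open neighborhood $\U'\subset\U$ of $U^\circ$ and $T'\in(0,T]$ with the following property. For each $\tau\in(0,T']$, every nonempty open set $\mathscr O\subset\U'$ contains sequences $U_k,U_k'$ with
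\[
d(U_k,U_k')\to0,\qquad\liminf_{k\to\infty}d\bigl(\Phi(\tau)U_k,\Phi(\tau)U_k'\bigr)>0 .
\]
\end{theorem}

\subsection{Two cited results and the pressure}\label{sec:cited}
\begin{enumerate}[label=(\Alph*)]
\item \emph{Dirichlet estimate} \cite[Proposition~A.14]{IPTT}, originally from \cite{IPTT-E}. Let $\rho\ge2$, let $\eta$ be smooth and in the chart, and let $q$ be smooth with $q|_\Ga=0$. Then
\[
\|q\|_{H^\rho(\Om)}\le C\bigl(\|\Delta q\|_{H^{\rho-2}(\Om)}+(1+\|\eta\|_{H^{\rho-1/2}})\|q\|_{C^1}\bigr),
\]
with $C$ depending only on $\rho$ and the chart.
\item \emph{Smooth solutions} \cite[Theorems~1.9 and~1.11]{IPTT}. A smooth admissible state generates a smooth solution for a positive time. A smooth solution on a bounded interval $[0,t_*)$ extends smoothly beyond $t_*$ if $\sup\|U\|_4<\infty$, $\inf a>0$ and $\sup\|\eta\|_{C^{1,\epsilon_0}}<\delta_*$ on that interval.
\end{enumerate}
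The continuation criterion of \cite{IPTT} is stated in their smaller phase space. Statement (B) is its case with low index $7/2$, where their norm is controlled by $\|U\|_4$. The symmetry $(t,u,B)\mapsto(-t,-u,B)$ gives (B) backward in time as well. Note that (B) provides no lifespan in terms of the $\X^s$ norm.

\begin{lemma}\label{lem:pressure}
Let $U$ range over a bounded subset of $\X^\sigma$.
\begin{enumerate}[label=(\roman*)]
\item We have $\|p\|_{H^{\sigma+1/2}}\le C$. The map $U\mapsto p\circ\Xi_\eta$ is continuous from $\X^\sigma$ to $C^1(\overline{\Om_*})$.
\item Along a solution, $p$ is Lipschitz in $(t,x)$. For almost every $t$, $D^\pm p$ vanishes on $\Ga$ and $\|D^\pm p\|_{H^\sigma}\le C$.
\item Along a smooth solution, $\|p\|_{H^{m+1/2}}+\|D^\pm p\|_{H^m}\le CM$, where $M=1+\|U\|_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step1{The pressure}
We claim that
\begin{equation}\label{eq:dir}
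\|q\|_{H^\rho}\le C\|\Delta q\|_{H^{\rho-2}}\qquad\text{for }q\in H^1_0(\Om),\ \rho\in\{\sigma,\sigma+\tfrac12\}.
\end{equation}
For smooth $\eta$ and $q$, this follows from (A), since $\|q\|_{C^1}\le\epsilon\|q\|_{H^\rho}+C_\epsilon\|q\|_{H^1}$. In general, approximate $\eta$ and an extension of $\Delta q$ by smooth functions. The extended solutions have a subsequence converging weakly in $H^\rho$ and locally in $C^1$. The limit solves the same Dirichlet problem as $q$, so it equals $q$. This proves \eqref{eq:dir}.

Since $\|\Delta p\|_{H^{\sigma-1}}\le C$, the bound in (i) follows. The same compactness argument gives the continuity. In the smooth case $\|\Delta p\|_{H^{m-1}}\le CM$ by \eqref{eq:Moser}, and (A) gives the bound for $p$ in (iii).

\step2{The functions $D^\pm p$ belong to $H^1_0$}
Differentiating \eqref{eq:Els} gives
\begin{equation}\label{eq:dW}
D^\mp\nabla W^\pm=-\nabla^2p-\nabla W^\pm\nabla W^\mp .
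\end{equation}
Since $D^\pm=D_t\pm B\cdot\nabla$, it follows that $D_t\nabla W$, and hence $D_t\Delta p$, lies in $L^\infty_tL^2_x$. Let $X:\Om_0\to\Om_t$ be the flow of $u$, a volume preserving $C^1$ diffeomorphism. Then $p\circ X\in H^1_0(\Om_0)$ solves
\[
\diver\bigl((DX)^{-1}(DX)^{-T}\nabla(p\circ X)\bigr)=(\Delta p)\circ X .
\]
The coefficients are Lipschitz in $t$ with values in $L^\infty$, and the source is Lipschitz in $t$ with values in $L^2$. By the Lax--Milgram estimate, $p\circ X$ is Lipschitz in $t$ with values in $H^1_0$. Thus $D_tp\in L^\infty_tH^1_0$. Also $B\cdot\nabla p\in H^1_0$, because $\nabla p$ is normal on $\Ga$.

\step3{Estimates for $D^\pm p$}
We have
\[
\Delta D^\pm p=D^\pm\Delta p+\Delta W^\pm\cdot\nabla p+2\partial_kW_i^\pm\,\partial_i\partial_kp .
\]
By \eqref{eq:p} and \eqref{eq:dW}, the right side is a sum of terms $f\,\partial g$, where $f$ and $g$ are polynomials in $W,\nabla W,\nabla p$. Such polynomials are bounded by $C$ in $H^{\sigma-1}$ and, in the smooth case, by $CM$ in $H^{m-1}$. By (S1), $f\,\partial g$ is bounded by $C$ in $H^{\sigma-2}$ and by $CM$ in $H^{m-2}$. Now \eqref{eq:dir} and (A) give the bounds in (ii) and (iii). Finally, $\partial_tp=D_tp-u\cdot\nabla p$ is bounded.
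\end{proof}

Now fix the admissible state $U^\circ\in\X^s$. On its boundary, $-\partial_rp=a\,X_*\cdot N>0$. By Lemma~\ref{lem:pressure}(i), there are $a_*,\delta,\varepsilon>0$ and $\delta'<\delta_*$ such that every state in
\[
\NN=\{U\in\X^\sigma:\|U-U^\circ\|_\sigma<\varepsilon\}
\]
satisfies $\|\eta\|_{C^{1,\epsilon_0}}\le\delta'$ and
\begin{equation}\label{eq:layer}
\|\eta-\eta^\circ\|_{L^\infty}\le\delta/4,\qquad-\partial_rp\ge a_*\ \text{ in the layer }\{\eta-\delta\le r\le\eta\}.
\end{equation}
In particular $a\simeq1$, and $p\simeq\eta-r$ in the layer. We set
\[
\U=\{U\in\X^s:\|U-U^\circ\|_s<\varepsilon/4\}.
\]
From now on, constants depend only on $U^\circ$, $s$, $\sigma$, $m$ and the chart.

\section{Smooth approximation and \texorpdfstring{$L^2$}{L2} stability}\label{sec:approx}

\subsection{Smoothing by a resolvent}
Let $h=2^{-j}$, $j\ge0$. Let $J_h$ be convolution with $h^{-3}\varphi(\cdot/h)$, where $\varphi\in C_c^\infty(\R^3)$ has integral $1$ and vanishing moments of orders $1,\dots,m-1$. On $\Ga_*$, define the differential operators
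\[
A=(-\Delta_{\Ga_*})^{m/2},\qquad P=1+h^mA .
\]
For $U\in\U$, let $\tilde v=(\tilde u,\tilde B)$ be the extensions from Lemma~\ref{lem:ext}. Define the envelope $c_j=c_j(U)$ by
\[
2^{-sj}c_j=h^m+\|\tilde v-J_h\tilde v\|_{L^2}+h^m\|J_h\tilde v\|_{H^m}+\|\eta-P^{-1}\eta\|_{L^2}+h^m\|P^{-1}\eta\|_{H^m}.
\]
Each of the last four terms comes from a Fourier or spectral multiplier bounded by $C\min\{1,(h\lambda)^m\}$ at frequency $\lambda\ge1$. Since $0<s<m$,
\[
\sum_j2^{2sj}\min\{1,(2^{-j}\lambda)^{2m}\}\le C\lambda^{2s}.
\]
Hence $c\in\ell^2$ is a Lipschitz function of $(\tilde v,\eta)\in H^s\times H^s$. By Lemma~\ref{lem:top},
\begin{equation}\label{eq:env}
U\mapsto c(U)\ \text{ is bounded and continuous from }\U\text{ to }\ell^2 .
\end{equation}

\begin{proposition}\label{prop:smooth}
There is $j_0$ such that, for all $U\in\U$ and $j\ge j_0$, some smooth state $S_jU$ satisfies
\[
\|S_jU-U\|_0+2^{-mj}\|S_jU\|_m\le C2^{-sj}c_j .
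\]
\end{proposition}

\begin{proof}
Put $\kappa=2^{-sj}c_j$, so that $h^m\le\kappa\le Ch^s$.

\step1{The graph and the fields}
Choose a smooth $\eta^\flat$ with $\|\eta^\flat-\eta\|_{H^s}\le h^m$, and put
\[
\eta_h=P^{-1}\eta^\flat,\qquad u_h=J_h\tilde u,\qquad B_h=J_h\tilde B .
\]
These functions are smooth and uniformly bounded in $H^\sigma$. With $M=1+\|\eta_h\|_{H^m}+\|(u_h,B_h)\|_{H^m}$, we have
\begin{equation}\label{eq:basic}
\|\eta_h-\eta\|_{L^2}+\|(u_h,B_h)-\tilde v\|_{L^2}+h^mM\le C\kappa .
\end{equation}
Also $\|\eta_h-\eta\|_{H^\sigma}\le Ch^{s-\sigma}$. So for large $j$ the graph $\eta_h$ lies in the chart, and $u_h,B_h$ are divergence-free near the closures of $\Om_\eta$ and $\Om_h:=\Om_{\eta_h}$. It remains to restore the tangency of $B_h$.

\step2{The flux defect}
For a field $v$, let $(v^\top,v^r)$ be its components in the coordinates $(y,r)$, multiplied by the density of $dx$ with respect to $dS_*\,dr$. Put
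\[
\F_\eta[v]=v^r\circ G_\eta-(v^\top\circ G_\eta)\cdot\nabla\eta ,
\]
so that $v\cdot N\,dS=\F_\eta[v]\,dS_*$ on $\Ga_\eta$. If $\diver v=0$, then
\begin{equation}\label{eq:Green}
\int_{\Om_\eta}v\cdot\nabla\phi\,dx=\int_{\Ga_*}\F_\eta[v]\,(\phi\circ G_\eta)\,dS_*\qquad\text{for }\phi\in H^1(\Om_\eta).
\end{equation}
By duality, $\|\F_\eta[v]\|_{H^{-1/2}}\le C\|v\|_{L^2(\Om_\eta)}$ for such $v$.

Write the defect as $f=\F_{\eta_h}[B_h]=\beta^r-\beta\cdot\nabla\eta_h$, where $(\beta,\beta^r)=(B_h^\top,B_h^r)\circ G_{\eta_h}$. Since $P\eta_h=\eta^\flat$,
\begin{equation}\label{eq:key}
Pf=\bigl(\beta^r-\beta\cdot\nabla\eta^\flat\bigr)+h^m\bigl(A\beta^r-[A,\beta\cdot\nabla]\eta_h\bigr).
\end{equation}
We show that both terms are $O(\kappa)$ in $H^{-1/2}$.

The field $B_h$ is uniformly Lipschitz. So the first term differs from $\F_\eta[B_h]$ by $O(|\eta_h-\eta|+|\nabla(\eta^\flat-\eta)|)$, which is $O(\kappa)$ in $L^2$. Since $B$ is tangent to $\Ga_\eta$,
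\[
\|\F_\eta[B_h]\|_{H^{-1/2}}=\|\F_\eta[B_h-\tilde B]\|_{H^{-1/2}}\le C\|B_h-\tilde B\|_{L^2}\le C\kappa .
\]

For the second term, (S2) and the trace theorem on $\Om_*$ give $\|(\beta,\beta^r)\|_{H^{\rho-1/2}}\le CM_\rho$ for $\sigma\le\rho\le m$. In particular $\|A\beta^r\|_{H^{-1/2}}\le CM$. In local coordinates, the commutator is a sum of smooth multiples of $\partial^k\beta\,\partial^l\eta_h$ with $1\le l\le m$ and $k+l\le m+1$. There are three cases.
\begin{itemize}
\item If $k\le1$, the $L^2$ norm is at most $C\|\beta\|_{C^1}\|\eta_h\|_{H^m}\le CM$.
\item If $2\le k\le m-1$, we put both factors in $L^4\supset H^{1/2}$. By \eqref{eq:exp}, the $L^2$ norm is at most $CM_{k+1}M_{m-k+3/2}\le CM$.
\item If $k=m$, then $l=1$, and the $H^{-1/2}$ norm is at most $C\|\beta\|_{H^{m-1/2}}\|\eta_h\|_{H^\sigma}\le CM$.
\end{itemize}
Since $h^mM\le C\kappa$, we conclude that
\begin{equation}\label{eq:f}
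\|f\|_{H^{-1/2}}+h^m\|f\|_{H^{m-1/2}}\le C\|Pf\|_{H^{-1/2}}\le C\kappa .
\end{equation}
Interpolation gives $h^{1/2}\|f\|_{L^2}\le C\kappa$.

\step3{The correction}
By \eqref{eq:Green}, $f$ has mean zero. So the Neumann problem $\Delta\psi=0$ in $\Om_h$, $\F_{\eta_h}[\nabla\psi]=f$, has a smooth solution. Taking $v=\nabla\psi$ and $\phi=\psi$ in \eqref{eq:Green}, with $\psi$ of mean zero, gives $\|\nabla\psi\|_{L^2}\le C\kappa$.

For $0\le k\le m$ we have $\|\eta_h\|_{C^{k+1}}\le C\|P^{-1}\eta^\flat\|_{H^{\sigma+k}}\le Ch^{-k}$. So the dilated domains $h^{-1}\Om_h$ are uniformly of class $C^{m+1}$ at unit scale. On them we apply the classical interior and boundary estimates \cite{ADN} on unit balls, subtracting the local mean of $\psi$. Summing the squares over a cover of bounded overlap and undoing the dilation gives
\[
h^m\|\nabla\psi\|_{H^m(\Om_h)}\le C\bigl(\|\nabla\psi\|_{L^2}+h^{1/2}\|f\|_{L^2}+h^m\|f\|_{H^{m-1/2}}\bigr)\le C\kappa .
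\]
By interpolation, $\|\nabla\psi\|_{H^\sigma}\le Ch^{-\sigma}\kappa\le C$.

The triple $S_jU=(u_h,B_h-\nabla\psi,\Ga_{\eta_h})$ is a smooth state. The bound for $\|S_jU\|_m$ follows from \eqref{eq:comp}. The bound for $\|S_jU-U\|_0$ follows from \eqref{eq:basic}, the bound for $\|\nabla\psi\|_{L^2}$, and
\[
\|\tilde v\circ\Xi_{\eta_h}-\tilde v\circ\Xi_\eta\|_{L^2}\le C\|\tilde v\|_{C^1}\|\eta_h-\eta\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{A relative energy}

\begin{proposition}\label{prop:stab}
Any two solutions with values in $\NN$ satisfy
\[
\|U(t)-U'(t)\|_0\le Ce^{C|t|}\|U(0)-U'(0)\|_0 .
\]
\end{proposition}

\begin{proof}
Put $z^\pm=W^\pm-W'^\pm$, $z=(z^+,z^-)$ and $w=u-u'=(z^++z^-)/2$ on $\Om_\cap=\Om\cap\Om'$. Define
\[
\D=\frac14\int_{\Om_\cap}|z|^2\,dx+\int_{\Om\setminus\Om'}p\,dx+\int_{\Om'\setminus\Om}p'\,dx .
\]

\step1{Coercivity}
By \eqref{eq:layer}, $\Om\setminus\Om'$ lies in the layer where $p\simeq\eta-r$, and likewise for $\Om'\setminus\Om$. So the two pressure integrals together are comparable to $\|\eta-\eta'\|_{L^2}^2$. The bi-Lipschitz map $\Xi=\Xi_{\min(\eta,\eta')}$ takes $\Om_*$ to $\Om_\cap$. Since $W$ is Lipschitz,
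\[
\|W\circ\Xi_\eta-W\circ\Xi\|_{L^2(\Om_*)}\le C\|\eta-\eta'\|_{L^2},
\]
and the same holds for $W'$. Hence $\D\simeq\|U-U'\|_0^2$.

\step2{The kinetic part}
By \eqref{eq:Els},
\[
D^\mp z^\pm=-\nabla(p-p')-z^\mp\cdot\nabla W'^\pm .
\]
The domains $\Om_\cap(t)$ sweep out a Lipschitz region of space-time. At almost every point of its lateral boundary, the normal $n$ and the normal speed $V$ are those of $\Ga$ or those of $\Ga'$. Thus $V=W^\mp\cdot n$ or $V=W'^\mp\cdot n$, and in either case $|V-W^\mp\cdot n|\le|z|$. The divergence theorem gives
\[
\frac d{dt}\frac14\int_{\Om_\cap}|z|^2=-\int_{\Om_\cap}w\cdot\nabla(p-p')+O\Bigl(\int_{\Om_\cap}|z|^2+\int_{\partial\Om_\cap}|z|^3\Bigr).
\]
The $W^{1,1}$ trace inequality bounds the last integral by $C\int_{\Om_\cap}|z|^2(|z|+|\nabla z|)\le C\D$.

\step3{The potential part}
Extend $p$ by zero outside $\Om$. By Lemma~\ref{lem:pressure}(ii), the extension is Lipschitz in $(t,x)$. We have $\int_{\Om\setminus\Om'}p=\int_\Om p-\int_{\Om'}p$, where $\Om$ is transported by $u$ and $\Om'$ by $u'=u-w$. Therefore
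\[
\frac d{dt}\int_{\Om\setminus\Om'}p=\int_\Om Q-\int_{\Om_\cap}(Q-w\cdot\nabla p)=\int_{\Om\setminus\Om'}Q+\int_{\Om_\cap}w\cdot\nabla p .
\]
By symmetry,
\[
\frac d{dt}\int_{\Om'\setminus\Om}p'=\int_{\Om'\setminus\Om}Q'-\int_{\Om_\cap}w\cdot\nabla p' .
\]
The integrals containing $w$ cancel the one in Step~2. The function $Q$ is uniformly Lipschitz in $x$ and vanishes on $\Ga$, so $|Q|\le Cp$ in the layer. Likewise $|Q'|\le Cp'$. Hence $|d\D/dt|\le C\D$, and Gr\"onwall's inequality concludes the proof.
\end{proof}

\section{High order estimates and the \texorpdfstring{$H^s$}{Hs} flow}\label{sec:energy}

In the first two subsections, $U$ is a smooth solution with values in $\NN$, and $M=1+\|U\|_m$. Lemma~\ref{lem:pressure} and interpolation give
\begin{equation}\label{eq:scale}
\|W\|_{H^\rho}+\|\eta\|_{H^\rho}+\|p\|_{H^{\rho+1/2}}+\|Q\|_{H^\rho}\le CM_\rho\qquad(0\le\rho\le m).
\end{equation}

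\subsection{Tangential derivatives}
By \eqref{eq:layer}, there is a fixed function $\zeta\in C_c^\infty(\R^3)$ which, for every state in $\NN$, is supported in $\Om$ and equals $1$ in $\Om$ outside the layer. Let $Y$ range over the six fields
\[
e_i\times\nabla p,\qquad\zeta e_i\qquad(i=1,2,3).
\]
They are tangent to $\Ga$. We have $D^\pm\nabla p=\nabla D^\pm p-(\nabla W^\pm)^T\nabla p$, and $p$ is bounded in $H^3$. So Lemma~\ref{lem:pressure} gives
\begin{equation}\label{eq:Y}
\|Y\|_{L^\infty}+\|D^\pm Y\|_{L^\infty}+\|\nabla Y\|_{L^6}\le C .
\end{equation}
For each $m$-tuple of these fields, regard $\nabla^mf$ as an $m$-linear form and put
\[
\T f=\nabla^mf(Y_1,\dots,Y_m).
\]
In the layer, let $n=\nabla p/|\nabla p|$, and let $\nabla^m_\top f$ be the restriction of the form $\nabla^mf$ to the plane $n^\perp$. On $\Ga$ this is the tangent plane. Since
\[
\sum_i(e_i\times\nabla p)\otimes(e_i\times\nabla p)=|\nabla p|^2(\mathrm{Id}-n\otimes n),
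\]
we have $\sum_\T|\T f|^2\ge C^{-1}|\nabla^m_\top f|^2$ in the layer, and the two sides are comparable on $\Ga$. Outside the layer, $\sum_\T|\T f|^2\ge|\nabla^mf|^2$.

\begin{lemma}\label{lem:chain}
For some $\theta<1$,
\[
\|\nabla^m_\top p\|_{L^2(\Ga)}+\|\nabla^m_\top Q\|_{L^2(\Ga)}\le CM,\qquad\|\eta\|_{H^m}\le C\|\nabla^m_\top p\|_{L^2(\Ga)}+CM^\theta .
\]
\end{lemma}

\begin{proof}
Let $q\in\{p,Q\}$ and $G=G_\eta$. Differentiate $q\circ G=0$ in local coordinates $m$ times:
\[
\nabla^mq(\partial_{i_1}G,\dots,\partial_{i_m}G)+\nabla q\cdot\partial_{i_1}\cdots\partial_{i_m}G=-\sum_{k=2}^{m-1}\nabla^kq\cdot\mathcal G_k .
\]
Here $\mathcal G_k$ is a sum of products of $k$ factors $\partial G$, carrying $m-k$ further derivatives in total. By \eqref{eq:Moser} and \eqref{eq:scale},
\[
\|\mathcal G_k\|_{L^4}\le C\|\partial G\|_{W^{m-k,4}}\le CM_{m-k+3/2}.
\]
Also $\|\nabla^kq\|_{L^4(\Ga)}\le C\|q\|_{H^{k+1}}$. This is at most $CM_{k+1}$ for $q=Q$ and at most $CM_{k+1/2}$ for $q=p$. By \eqref{eq:exp}, the right side of the identity is $O(M)$ in $L^2$ for $Q$, and $O(M^\theta)$ for $p$.

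Since $\nabla q$ is bounded, the first estimate follows. For the second, note that $\nabla p\cdot\partial^mG=\partial_rp\,\partial^m\eta+O_{L^2}(M_{m-1})$ and $|\partial_rp|\ge a_*$.
\end{proof}

\subsection{The energy of order \texorpdfstring{$m$}{m}}

\begin{proposition}\label{prop:energy}
A smooth solution with values in $\NN$ satisfies
\[
1+\|U(t)\|_m\le Ce^{C|t|}\bigl(1+\|U(0)\|_m\bigr).
\]
\end{proposition}

\begin{proof}
Define
\[
\E=1+\int_\Om|\nabla^{m-1}\curl W|^2\,dx+\sum_\T\Bigl(\frac14\int_\Om|\T W|^2\,dx+\frac12\int_\Ga a^{-1}|\T p|^2\,dS\Bigr).
\]
It suffices to show that $\E\simeq M^2$ and $|d\E/dt|\le CM^2$.

\step1{Coercivity}
Suppose that a homogeneous polynomial vector field of degree $m$ is curl-free, divergence-free, and zero on a plane. The two equations express its normal derivative through derivatives along the plane. By induction all its normal derivatives vanish on the plane, so the field is zero. By equivalence of norms in finite dimensions and rotation invariance,
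\[
|\nabla^mv|\le C\bigl(|\nabla^m_\top v|+|\nabla^{m-1}\curl v|+|\nabla^{m-1}\diver v|\bigr)
\]
for every vector field $v$. Hence $\|W\|_{H^m}\le C\E^{1/2}$. Lemma~\ref{lem:chain} now gives $M\le C\E^{1/2}+CM^\theta$, so $M\le C\E^{1/2}$. The same lemma gives $\E\le CM^2$.

\step2{Commutation}
For $D=\partial_t+V\cdot\nabla$, Leibniz' rule gives
\begin{equation}\label{eq:comm}
D\T f=\T Df-\T V\cdot\nabla f+\sum_{l=1}^m\nabla^mf(Y_1,\dots,Y_l',\dots,Y_m)+O\Bigl(\sum_{k=2}^{m-1}|\nabla^kV|\,|\nabla^{m+1-k}f|\Bigr),
\end{equation}
where $Y'=DY-Y\cdot\nabla V$. For $V\in\{u,W^+,W^-\}$, the fields $Y'$ are bounded by \eqref{eq:Y}. Moreover, \eqref{eq:Moser} gives
\begin{equation}\label{eq:WW}
\bigl\||\nabla^kW|\,|\nabla^{m+1-k}W|\bigr\|_{L^2}\le CM\qquad(1\le k\le m).
\end{equation}
We also use $\frac d{dt}\int_\Om g=\int_\Om D^\pm g$, which holds because $\diver W^\pm=0$ and $W^\pm\cdot N=u\cdot N$.

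\step3{The bulk terms}
By \eqref{eq:dW}, $D^\mp\curl W^\pm$ is a quadratic expression in $\nabla W$. So \eqref{eq:WW} gives $\|D^\mp\nabla^{m-1}\curl W^\pm\|_{L^2}\le CM$. The derivative of the curl term in $\E$ is therefore $O(M^2)$.

Fix $\T$, and put $w=\T u$ and $\pi=\T p$. Since $H^{1/2}(\Om)\subset L^3$, we have $\|\nabla^mp\|_{L^3}\le CM$. With $\nabla Y\in L^6$ and $\diver u=0$, this gives
\[
\|\pi\|_{L^3}+\|\T\nabla p-\nabla\pi\|_{L^2}+\|\diver w\|_{L^{3/2}}\le CM .
\]
By \eqref{eq:Els}, \eqref{eq:comm} and \eqref{eq:WW}, we have $D^\mp\T W^\pm=-\nabla\pi+O_{L^2}(M)$. Therefore
\begin{equation}\label{eq:bulk}
\frac d{dt}\frac14\int_\Om|\T W|^2=-\int_\Om w\cdot\nabla\pi+O(M^2)=-\int_\Ga\pi\,w\cdot N\,dS+O(M^2).
\end{equation}

\step4{The boundary term}
Apply \eqref{eq:comm} on $\Ga$ with $V=u$ and $f=p$. The fields $Y'$ are tangent to $\Ga$, because
\[
Y'\cdot\nabla p=D_t(Y\cdot\nabla p)-Y\cdot\nabla Q=0\quad\text{on }\Ga .
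\]
So Lemma~\ref{lem:chain} bounds $\T Q$ and the terms containing $Y'$ by $CM$ in $L^2(\Ga)$. For $2\le k\le m-1$, the trace inequality, \eqref{eq:scale} and \eqref{eq:exp} give
\[
\|\nabla^ku\|_{L^4(\Ga)}\|\nabla^{m+1-k}p\|_{L^4(\Ga)}\le CM_{k+1}M_{m-k+3/2}\le CM .
\]
Since $\nabla p=-aN$, we obtain $D_t\pi=a\,w\cdot N+O_{L^2(\Ga)}(M)$. Finally, $|D_ta|\le|D_t\nabla p|\le C$, and the area element changes at a rate bounded by $C|\nabla u|$. Hence
\[
\frac d{dt}\frac12\int_\Ga a^{-1}\pi^2\,dS=\int_\Ga\pi\,w\cdot N\,dS+O(M^2).
\]
The integral on the right cancels the one in \eqref{eq:bulk}.
\end{proof}

\subsection{Construction of the flow and continuous dependence}
We use the standard summation rule of real interpolation: for any set $I$ of indices $j\ge0$,
\begin{equation}\label{eq:sum}
\|V_j\|_0+2^{-mj}\|V_j\|_m\le2^{-sj}b_j\ \ (j\in I)\quad\Longrightarrow\quad\Bigl\|\sum_{j\in I}V_j\Bigr\|_s\le C\|b\|_{\ell^2(I)} .
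\end{equation}
To see this, extend the bulk components to $\R^3$. The $k$th dyadic block of $V_j$ has $H^s$ norm at most $C\min\{2^{s(k-j)},2^{(m-s)(j-k)}\}b_j$, and Young's inequality applies. We write $c_{\ge j}$ for the $\ell^2$ norm of $(c_k)_{k\ge j}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat $t\ge0$. Negative times are handled in the same way.

\step1{The approximate solutions}
Let $U_0\in\U$ and $c=c(U_0)$. Apply \eqref{eq:sum} to the increments $S_{j+1}U_0-S_jU_0$. By Proposition~\ref{prop:smooth} and \eqref{eq:env}, we get $\|S_jU_0-U_0\|_s\le Cc_{\ge j}\le C$. Interpolating with the $\HH^0$ bound gives $\|S_jU_0-U_0\|_\sigma\le C2^{-(s-\sigma)j}$. After increasing $j_0$, uniformly in $U_0$, we have
\[
\|S_jU_0-U^\circ\|_\sigma<\varepsilon/2\qquad(j\ge j_0).
\]
Let $U_j$ be the smooth solution with data $S_jU_0$ given by (B). Let $[0,T_j)\subset[0,1)$ be the largest interval on which it exists and stays in $\NN$. Propositions~\ref{prop:smooth}, \ref{prop:stab} and~\ref{prop:energy}, together with $2^{(m-s)j}c_j\ge1$, give
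\begin{equation}\label{eq:two}
\|U_j\|_m\le C2^{(m-s)j}c_j,\qquad\|U_{j+1}-U_j\|_0\le C2^{-sj}(c_j+c_{j+1}).
\end{equation}
The first bound holds for $t<T_j$, and the second for $t<\min\{T_j,T_{j+1}\}$.

\step2{A common lifespan}
Fix $n\ge j_0$ and let $t_n=\min_{j_0\le j\le n}T_j$. For $t<t_n$ and $j_0\le j\le n$, \eqref{eq:sum} and \eqref{eq:two} give
\[
\|U_j(t)\|_s\le\|U_{j_0}(t)\|_m+C\|c\|_{\ell^2}\le C .
\]
By \eqref{eq:Els} and \eqref{eq:kin}, $\partial_tW_j$ and $\partial_t\eta_j$ are uniformly bounded, so $\|\partial_tU_j\|_0\le C$. Interpolation gives
\[
\|U_j(t)-U_j(0)\|_\sigma\le Ct^{1-\sigma/s}.
\]
Choose $T\in(0,1)$, independent of $n$ and $U_0$, with $CT^{1-\sigma/s}\le\varepsilon/4$. Suppose that $t_n\le T$, and take $j$ with $T_j=t_n$. On $[0,T_j)$ the solution $U_j$ is bounded in $\HH^m$ and satisfies $\|U_j-U^\circ\|_\sigma\le3\varepsilon/4$. By (B) it continues beyond $T_j$, and it remains in $\NN$ for a while. This contradicts the definition of $T_j$. Hence $T_j>T$ for all $j\ge j_0$.

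\step3{Existence and uniqueness}
By \eqref{eq:sum} and \eqref{eq:two}, $U_j$ converges in $C([0,T];\HH^s)$ to a limit $U$ with $U(0)=U_0$ and
\begin{equation}\label{eq:tail}
\sup_t\|U-U_j\|_s\le Cc_{\ge j}.
\end{equation}
The graphs and the pulled back fields converge uniformly in $C^1$. So $U(t)$ is a state, and it lies in $\NN$. By Lemma~\ref{lem:pressure}(i), the pulled back pressures converge boundedly in $C^1$ at each time. Thus \eqref{eq:Els} and the integrated form of \eqref{eq:kin} pass to the limit. The uniform bounds in the theorem follow from Step~2 and the definition of $\NN$.

If another solution agrees with $U$ at some time, it lies in the open set $\NN$ at nearby times. By Proposition~\ref{prop:stab} it agrees with $U$ there. The set of times of agreement is thus open and closed, which proves uniqueness.

\step4{Continuous dependence}
Let $U_0^n\to U_0$ in $\U$, with envelopes $c^n$, solutions $U^n$ and approximate solutions $U^n_j$. By Propositions~\ref{prop:smooth} and~\ref{prop:stab} and by \eqref{eq:two},
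\[
\|U_j^n-U_j\|_0+2^{-mj}\|U_j^n-U_j\|_m\le C\|U_0^n-U_0\|_0+C2^{-sj}(c_j^n+c_j).
\]
Apply \eqref{eq:sum} to this single term, and add \eqref{eq:tail} for both solutions:
\[
\sup_t\|U^n-U\|_s\le C\bigl(2^{sj}\|U_0^n-U_0\|_0+c^n_{\ge j}+c_{\ge j}\bigr).
\]
By \eqref{eq:env}, the upper limit as $n\to\infty$ is at most $Cc_{\ge j}$. This tends to zero as $j\to\infty$.
\end{proof}

\section{Nonuniform dependence}\label{sec:nonuniform}

We use the construction of \cite[Section~5]{HY}, whose Galilean mechanism comes from \cite{BL}. It is short here because $\Phi$ is defined for times of both signs.

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
By continuity, there are a bounded open neighborhood $\U'\subset\U$ of $U^\circ$ and $T'\in(0,T]$ such that $\Phi(t)\U'\subset\U$ for $0\le t\le T'$. Fix $\tau\in(0,T']$ and an open set $\mathscr O\subset\U'$ containing the $d$-ball of radius $2\epsilon$ about some state $\bar U$. Put $\bar V=\Phi(\tau)\bar U=(\bar u,\bar B,\bar\Ga)$.

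By uniqueness, $\Phi(-\tau)\bar V=\bar U$. By continuity and uniqueness, every state $V$ close enough to $\bar V$ satisfies
\begin{equation}\label{eq:back}
d(\Phi(-\tau)V,\bar U)<\epsilon,\qquad\Phi(\tau)\Phi(-\tau)V=V .
\end{equation}

\step1{Oscillations at time $\tau$}
Let $\phi$ be a cutoff supported in the fluid domain of $\bar V$ and equal to $1$ near a closed cube $K$. Put
\[
b_k=\lambda k^{-s-1}\curl\bigl(\phi(x)\sin(kx_1)e_3\bigr),\qquad V_k=(\bar u,\bar B+b_k,\bar\Ga).
\]
Each $V_k$ is a state, and $\|b_k\|_{H^s}\le C\lambda$. Fix $\lambda>0$ so small that \eqref{eq:back} holds for every $V_k$, and set $U_k=\Phi(-\tau)V_k$.

\step2{The boost}
Let $U_k'$ be obtained from $U_k$ by adding the constant $v_k=\pi e_1/(k\tau)$ to the velocity. Then $d(U_k,U_k')\le C|v_k|\to0$, so both states lie in $\mathscr O$ for large $k$. By Galilean invariance, translating $\Phi(t)U_k$ by $tv_k$ and adding $v_k$ to its velocity gives a solution of \eqref{eq:MHD} with data $U_k'$.

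We check that this solution belongs to the uniqueness class. For small $\xi\in\R^3$, the map $y\circ(G_\eta+\xi)$ is $C^1$-close to the identity of $\Ga_*$. So $\Ga_\eta+\xi$ is the graph of
\[
\eta^\xi=r\circ(G_\eta+\xi)\circ\bigl[y\circ(G_\eta+\xi)\bigr]^{-1}.
\]
By (S2), $\eta^\xi$ depends continuously on $(\eta,\xi)$, both in $H^s$ and in $H^\sigma$. The graphs of our solutions form a relatively compact subset of $H^\sigma$ and lie in a smaller chart. Hence their translates stay in the chart when $|\xi|\le\pi/k$ and $k$ is large. Translations are continuous on $H^s(\R^3)$, so the boosted solution lies in $C([0,\tau];\X^s)$. It therefore equals $\Phi(t)U_k'$.

\step3{Separation}
At time $\tau$, the two magnetic fields are $\bar B+b_k$ and its translate by $\pi e_1/k$. Near $K$ we have $b_k=-\lambda k^{-s}\cos(kx_1)e_2$, which changes sign under this translation. The translates of $\bar B$ converge to $\bar B$ in $H^s(K)$. Consequently,
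\[
d\bigl(\Phi(\tau)U_k,\Phi(\tau)U_k'\bigr)\ge2\lambda k^{-s}\|\cos(kx_1)\|_{H^s(K)}-o(1).
\]
Finally, $k\le C\|\cos(kx_1)\|_{H^1(K)}\le C\|\cos(kx_1)\|_{H^s(K)}^{1/s}$ by interpolation with $L^2$. So the lower limit is positive.
\end{proof}

\end{document}
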